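# A short proof of cancellation for Grothendieck–Witt and Witt correspondences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Druzhinin's cancellation theorem for GW-motives and Witt-motives. At the level of correspondences it consists of one application of the snake lemma, a comparison of two Gram matrices, and a 2×2 rotation. That part of the proof works over every noetherian ring.

## 1. Introduction

### Definitions

Let $k$ be a noetherian commutative ring. The letters $X,Y$ denote smooth separated $k$-schemes of finite type. Let $\mathcal P(X,Y)$ be the exact category of coherent sheaves on $X\times Y$ whose support is finite over $X$ and whose direct image on $X$ is locally free.

A *space from $X$ to $Y$* is an object $P\in\mathcal P(X,Y)$ together with a perfect symmetric $\mathcal O_X$-bilinear form $q$ on its direct image, for which the functions on the support act by self-adjoint operators. It is *metabolic* if it has a Lagrangian. This is a subsheaf $\Lambda$ with $\Lambda,\,P/\Lambda\in\mathcal P(X,Y)$, such that $q$ vanishes on $\Lambda$ and pairs $\Lambda$ perfectly with $P/\Lambda$.

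The group $\mathrm{GWCor}(X,Y)$ is the group completion of the monoid of isometry classes of spaces under orthogonal sum. The group $\mathrm{WCor}(X,Y)$ is its quotient by the metabolic classes. **We write $\mathrm{Cor}$ for either of them.** Tensor products of spaces make $\mathrm{Cor}$ an additive symmetric monoidal category with $X\otimes Y=X\times Y$. A morphism of schemes is identified with its graph, carrying the form $\langle1\rangle$. See [D1, §2] and [D2, §2].

We pass to the idempotent completion of $\mathrm{Cor}$. Let $e\colon\mathbb G_m\to\mathbb G_m$ be the constant map with value $1$. Put $\pi=\mathrm{id}-e$, and let $G=\mathbb G_m^{\wedge1}$ be the image of this idempotent, so that $1_G=\pi$.

### Results

**Theorem A.** *Over any noetherian ring $k$, and for all $X,Y$, the map*
$$\sigma=-\otimes1_G\colon\ \mathrm{Cor}(\Delta^\bullet\otimes X,\,Y)\longrightarrow \mathrm{Cor}(\Delta^\bullet\otimes X\otimes G,\,Y\otimes G)$$
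*is a quasi-isomorphism.*

**Theorem B.** *Let $k$ be an infinite perfect field of characteristic $\ne2$. Let $\mathbf{DM}_{\rm eff}$ be the category of effective GW-motives or of effective Witt-motives, and let $\mathbf{DM}$ be its $G$-stabilisation. Write $K(1)=K\otimes G$. For all $K,K'\in\mathbf{DM}_{\rm eff}$:*

1. *the map $\mathrm{Hom}(K,K')\to\mathrm{Hom}(K(1),K'(1))$ is bijective;*
2. *the functor $\Sigma^\infty\colon\mathbf{DM}_{\rm eff}\to\mathbf{DM}$ is fully faithful;*
3. *there are natural isomorphisms $\mathrm{Hom}_{\mathbf{DM}}(\Sigma^\infty M(X),\Sigma^\infty K[i])\cong H^i_{\rm Nis}(X,K)$.*

### Previous work

Theorem B, and Theorem A over the same fields, are due to Druzhinin [D]. The model is Voevodsky's cancellation theorem [V]. He cuts a correspondence with the divisor of $(t^n-1)/(t^n-u)$ to obtain a left inverse of $\sigma$. He then exchanges two copies of $G$ to show that it is also a right inverse. The second step is the analogue of Atiyah's rotation trick for Bott periodicity [A].

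This method has been adapted to $K_0^\oplus$-correspondences [S], framed correspondences [AGP], Milnor–Witt correspondences [FØ], and correspondences defined by a cohomology theory [DK]. Its most streamlined general form known to me is Bachmann's [B]. He applied it to finite flat correspondences, and it was extended to oriented Gorenstein correspondences in [HJNY]. These papers concern other categories. For GWCor and WCor I know of no proof besides [D].

### What is new

The contribution is the proof, together with the generality of Theorem A. We keep Voevodsky's two functions and his exchange of factors, and remove the machinery that has surrounded them.

* **A formula replaces the construction of the form.** One snake lemma shows at once that $P/fP$ is finite, flat and self-dual over the base (Lemma 1). In [D, §§2, 4, 5] this requires Grothendieck duality, auxiliary factorisations $\mathcal N=fg$, reduction of degenerate forms, and proofs of independence of choices. In [B] the corresponding flatness statement is the main technical result.
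* **The left inverse is strict**, even in the presence of forms (Lemma 3). In [D] it is a left inverse only after a twist and up to homotopy.
* **The left inverse is defined everywhere**, because it takes values in germs of sequences. We need neither the filtered systems of subfunctors of [D, §6] nor the homotopies between different values of $n$ used in [B, HJNY].
* **The symmetry of $G\otimes G$ is handled by one matrix** (Lemma 4). For this step [D] uses an injectivity theorem, and [B, HJNY] use results from motivic homotopy theory.

Theorem A uses only commutative algebra and the prism homotopy. Theorem B also uses the foundations of $\mathbf{DM}_{\rm eff}$, which are stated in §5. No result of [D] is used.

## 2. The residue form

Let $A$ be a commutative ring and $R=A[t^{\pm1}]$. Let $S\subset R$ be the set of Laurent polynomials that are invertible in both $A((t^{-1}))$ and $A((t))$. It contains every Laurent polynomial whose highest and lowest coefficients are units. A product lies in $S$ if and only if its factors do.

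An element $\phi\in S^{-1}R$ has two expansions, $\phi_\infty\in A((t^{-1}))$ and $\phi_0\in A((t))$. Writing $\mathrm{ct}$ for the coefficient of $t^0$, put
$$\operatorname{res}\phi=\mathrm{ct}(\phi_\infty)-\mathrm{ct}(\phi_0)\in A .$$
This map is $A$-linear, vanishes on $R$, and commutes with ring homomorphisms $A\to A'$. It is the trace of Trotter and Litherland from knot theory [T; L, Appendix A]. The idea that invertibility over both Laurent series rings forces finiteness over $A$ is taken from Ranicki [R].

Call an endomorphism $f$ of a finitely generated projective $R$-module $P$ *admissible* if $\det f\in S$. Such an $f$ is invertible on $S^{-1}P$.

**Lemma 1.** *Let $q\colon P\times P'\to R$ be a perfect pairing of finitely generated projective $R$-modules. Let $f$ be an admissible endomorphism of $P$, with adjoint $f'$. Then $f$ is injective, the $A$-modules $P/fP$ and $P'/f'P'$ are finitely generated projective, and*
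$$(a,b)\longmapsto\operatorname{res}\,q(f^{-1}a,b)\tag{1}$$
*is a perfect pairing between them.*

*Proof.* For an $A$-module $N$, the diagonal and the difference give an exact sequence of $R$-modules
$$0\to N[t^{\pm1}]\to N((t^{-1}))\oplus N((t))\to N[[t,t^{-1}]]\to0 .$$
The last term consists of all doubly infinite series. It is identified with $\mathrm{Hom}_A(R,N)$ by $\phi\mapsto(r\mapsto\mathrm{ct}(r\phi))$. Apply the exact functor $P\otimes_R-\cong\mathrm{Hom}_R(P',-)$ to obtain
$$0\to P\otimes_AN\to P\otimes_R\bigl(N((t^{-1}))\oplus N((t))\bigr)\to\mathrm{Hom}_A(P',N)\to0 .$$
The endomorphism $f$ acts on this sequence, and on the last term it acts by precomposition with $f'$. It is bijective on the middle term, because $\det f\in S$. By the snake lemma, $f$ is injective on the first term, and the connecting map is an isomorphism
$$\mathrm{Hom}_A(P'/f'P',N)\ \xrightarrow{\ \sim\ }\ (P/fP)\otimes_AN,$$
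natural in $N$.

So $\mathrm{Hom}_A(P'/f'P',-)$ is right exact and preserves direct sums. Hence $P'/f'P'$ is finitely generated projective. Taking $N=A$ identifies $P/fP$ with its dual. The inverse of the connecting map sends $a$ to the image of $f^{-1}(a,a)$, which is the functional $b\mapsto\operatorname{res}q(f^{-1}a,b)$. ∎

Now let $(P,q)$ be a space from $X\times\mathbb G_m$ to $Y$, with $t$ the coordinate on $\mathbb G_m$. Let $f$ be a regular function on $X\times\mathbb G_m\times Y$. Call $f$ *admissible for $P$* if $X$ is covered by affine opens $\operatorname{Spec}A$ over which $f$ acts on $P$ admissibly.

In that case (1) is a perfect form on $P/fP$ over each of these opens. It is symmetric because $f$ is self-adjoint. Functions on $\operatorname{Supp}P$ remain self-adjoint because they commute with $f$. The local forms glue, since (1) commutes with base change in $A$.

The support of $P/fP$ is finite over $X$. Indeed, over $\operatorname{Spec}A$ it is affine, and its coordinate ring embeds in the finite $A$-module $\mathrm{End}_A(P/fP)$. Pushing forward to $X\times Y$, we obtain a space from $X$ to $Y$, which we denote by
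$$\partial_fP=\bigl(P/fP,\ \operatorname{res}q(f^{-1}\cdot\,,\cdot)\bigr).$$

**Lemma 2.**

1. *The operation $\partial_f$ commutes with orthogonal sums and with pullback along morphisms $X'\to X$. It commutes with pushforward along $Y\to Y'$ when $f$ is pulled back from $X\times\mathbb G_m\times Y'$.*
2. *For every space $Q$ from $X'$ to $Y'$, the external product satisfies $\partial_f(Q\otimes P)\cong Q\otimes\partial_fP$.*
3. *If $P$ is metabolic, so is $\partial_fP$.*

*Proof.* In parts 1 and 2 the underlying modules are canonically isomorphic. The forms (1) agree because $\operatorname{res}$ is linear and commutes with base change.

For part 3, let $\Lambda$ be a Lagrangian and put $\Lambda'=P/\Lambda$. Determinants multiply, so $f$ is admissible on $\Lambda$ and on $\Lambda'$. Since $f$ is injective on $\Lambda'$, the sequence
$$0\to\Lambda/f\Lambda\to P/fP\to\Lambda'/f\Lambda'\to0$$
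is exact. The form (1) vanishes on $\Lambda/f\Lambda$, because $f^{-1}$ preserves $S^{-1}\Lambda$. By Lemma 1 applied to $\Lambda\times\Lambda'\to R$, the outer terms lie in $\mathcal P(X,Y)$ and are perfectly paired. ∎

## 3. A left inverse

Let $P$ be a space from $X\times\mathbb G_m$ to $Y\times\mathbb G_m$. Write $t$ and $u$ for the coordinates on the source and target copies of $\mathbb G_m$.

Both $t^n-1$ and $t^n-u$ are admissible for $P$ when $n$ is large. This is Suslin's estimate [S, §4], whose proof we recall. Cover $X$ by finitely many affine opens $\operatorname{Spec}A$, over each of which $P$ has constant rank $r$. Then $\det(t^n-1)=(t^n-1)^r\in S$, and
$$\det(t^n-u)=t^{nr}+c_1t^{n(r-1)}+\dots+c_r .$$
Here the $c_i\in R$ do not depend on $n$, and $c_r=\pm\det u$ is a unit of $R$. For large $n$, this determinant lies in both $t^{nr}(1+t^{-1}A[t^{-1}])$ and $c_r(1+tA[t])$. Hence it lies in $S$.

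For such $n$ put
$$\rho_n(P)=\mathrm{pr}_Y\circ\bigl([\partial_{t^n-1}P]-[\partial_{t^n-u}P]\bigr)\in\mathrm{Cor}(X,Y).$$

For an abelian group $M$, let
$$M^\infty=\prod_{n\ge2}M\Big/\bigoplus_{n\ge2}M$$
be the group of germs of sequences in $M$. The functor $M\mapsto M^\infty$ is exact, and we identify $M$ with the subgroup of constant germs.

By Lemma 2, the germ $\rho(P)=(\rho_n(P))_{n\gg0}$ defines a homomorphism
$$\rho\colon\mathrm{Cor}(X\times\mathbb G_m,Y\times\mathbb G_m)\longrightarrow\mathrm{Cor}(X,Y)^\infty .$$
It is natural for morphisms of schemes in both $X$ and $Y$, and for every correspondence $\beta$ it satisfies
$$\rho(\beta\otimes\alpha)=\beta\otimes\rho(\alpha).\tag{2}$$

**Lemma 3.** *For $X=Y=\operatorname{Spec}k$ we have $\rho(\pi)=1$.*

*Proof.* On the graph of $e$ we have $u=1$, so $\rho(e)=0$.

The identity of $\mathbb G_m$ is the module $k[t^{\pm1}]$ with $q(a,b)=ab$ and $u=t$. The two expansions of $1/(t^m-1)$ differ by $\sum_{i\in\mathbb Z}t^{mi}$. Therefore
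$$\operatorname{res}\frac{t^j}{t^m-1}=\begin{cases}1&\text{if }m\mid j,\\0&\text{otherwise.}\end{cases}$$
This gives both Gram matrices.

* The space $\partial_{t^n-1}$ has basis $1,t,\dots,t^{n-1}$. The pairing of $t^i$ with $t^j$ is $1$ if $i=j=0$ or $i+j=n$, and is $0$ otherwise.
* The space $\partial_{t^n-t}$ has basis $t,\dots,t^{n-1}$. The pairing of $t^i$ with $t^j$ is $\operatorname{res}\bigl(t^{i+j-1}/(t^{n-1}-1)\bigr)$. As $0<i+j-1<2(n-1)$, this is $1$ if $i+j=n$, and is $0$ otherwise.

So, as forms over $k$, the first is the orthogonal sum of $\langle1\rangle$ and the second. Hence $\rho_n(\mathrm{id})=1$ for all $n\ge2$. ∎

## 4. A rotation, and the proof of Theorem A

Two morphisms in $\mathrm{Cor}(X,Y)$ are *homotopic* if they are the restrictions to $0$ and $1$ of an element of $\mathrm{Cor}(X\otimes\mathbb A^1,Y)$. Let $\tau$ be the involution of $G\otimes G$ that exchanges the factors. We do not need to identify the homotopy class of $\tau$ with a scalar. The following symmetric version of Whitehead's lemma is enough.

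**Lemma 4.** *The map $\tau$ is homotopic to $1_G\otimes\theta$ for some endomorphism $\theta$ of $G$.*

*Proof.* A space with target $\mathbb G_m^2$ is a vector bundle with a perfect symmetric form and two commuting self-adjoint automorphisms $U_1,U_2$. Over $k[x^{\pm1},y^{\pm1},\lambda]$ put
$$E=\begin{pmatrix}1-\lambda^2&\lambda^3-2\lambda\\ \lambda&1-\lambda^2\end{pmatrix},\qquad D=\begin{pmatrix}1&0\\0&y\end{pmatrix},$$
$$U_1=D^{-1}E^{\mathsf T}\begin{pmatrix}y&0\\0&xy\end{pmatrix}E,\qquad U_2=xy\,U_1^{-1}.$$
We have $\det E=1$, and $DU_1$ is symmetric. So $U_1$ and $U_2$ are commuting automorphisms, self-adjoint for the form $D$. They define a space from $\mathbb G_m^2\times\mathbb A^1$ to $\mathbb G_m^2$.

At $\lambda=0$ we have $U_1=\mathrm{diag}(y,x)$ and $U_2=\mathrm{diag}(x,y)$. The space is the sum of the map $(x,y)\mapsto(y,x)$ and of $\mathrm{id}\otimes\mu$, where $\mu$ is the graph of the identity of $\mathbb G_m$ with the form $\langle y\rangle$.

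At $\lambda=1$ we have $U_1=\mathrm{diag}(xy,1)$ and $U_2=\mathrm{diag}(1,xy)$. The two summands factor through $\mathbb G_m\times\{1\}$ and $\{1\}\times\mathbb G_m$, so $\pi\otimes\pi$ kills both.

Composing with $\pi\otimes\pi$ on both sides shows that $\tau+1_G\otimes\pi\mu\pi$ is homotopic to $0$. Take $\theta=-\pi\mu\pi$. ∎

**Proof of Theorem A.** Fix $i$ and write $H(X,Y)=H_i\,\mathrm{Cor}(\Delta^\bullet\otimes X,Y)$.

Homotopic morphisms act equally on $H$ in either variable. In the first variable this is the prism homotopy [MVW, Lemma 2.18]. The second variable reduces to the first: if $h\colon Y\otimes\mathbb A^1\to Y'$ joins $h_0$ to $h_1$, then $h_j\circ\alpha$ is the restriction of $h\circ(\alpha\otimes1_{\mathbb A^1})$ to $j\in\mathbb A^1$.

By naturality, $\rho$ is a map of simplicial groups. We restrict it to the summand cut out by $\pi$. Since $(-)^\infty$ is exact, we obtain
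$$\rho\colon H(X\otimes G,Y\otimes G)\to H(X,Y)^\infty .$$
Here $X,Y$ may be replaced by $X\otimes G,\,Y\otimes G$, because $\pi$ is a difference of morphisms of schemes.

For $\beta\in H(X,Y)$, formula (2) and Lemma 3 give
$$\rho(\sigma\beta)=\beta\otimes\rho(\pi)=\beta .\tag{3}$$
Thus $\sigma$ is injective.

Now let $\alpha\in H(X\otimes G,Y\otimes G)$, and consider $\sigma\alpha=\alpha\otimes1_G$. It commutes with $\theta$ acting on the last factor. By Lemma 4 it therefore commutes with $\tau$ acting on the last two factors:
$$\sigma\alpha=\tau\circ\sigma\alpha\circ\tau\quad\text{in }H(X\otimes G\otimes G,\,Y\otimes G\otimes G).$$
Apply $\rho$ to both sides. By (3), the left side gives $\alpha$. The right side is $1_G\otimes\alpha$ with the first two factors exchanged. By (2) and naturality, it gives $\rho(\alpha)\otimes1_G$. Hence
$$\alpha=\sigma(\rho\alpha)\quad\text{in }H(X\otimes G,Y\otimes G)^\infty .$$
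If the sequence $(\beta_n)$ represents $\rho\alpha$, this says that $\alpha=\sigma\beta_n$ for all large $n$. Thus $\sigma$ is surjective. ∎

## 5. Proof of Theorem B

From now on $k$ is an infinite perfect field of characteristic $\neq2$.

### Foundations

A *presheaf with transfers* is an additive functor $\mathrm{Cor}^{\rm op}\to\mathrm{Ab}$. Let $\mathcal D$ be the derived category of such presheaves, and put $\mathbb Z_{tr}(Y)=\mathrm{Cor}(-,Y)$. We allow unbounded complexes. The bounded above motives used in [D] form a full subcategory stable under the twist, so they are covered as well.

We use three known facts. The first two constitute the construction of the category in Theorem B.

* **(F1)** [D2] Nisnevich sheafification and cohomology preserve transfers. The category $\mathbf{DM}_{\rm eff}$, consisting of complexes of sheaves with transfers whose cohomology sheaves are homotopy invariant, is the localisation of $\mathcal D$ at the Nisnevich-local quasi-isomorphisms and the maps $\mathbb Z_{tr}(X\times\mathbb A^1)\to\mathbb Z_{tr}(X)$. Its tensor product is induced from $\mathcal D$. The image $M(X)$ of $\mathbb Z_{tr}(X)$ satisfies $\mathrm{Hom}(M(X),K[i])=H^i_{\rm Nis}(X,K)$.
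* **(F2)** [D1, Theorem 1.1] If $F$ is a homotopy invariant presheaf with transfers, then $F_{\rm Nis}$ is strictly homotopy invariant. That is, all the presheaves $H^i_{\rm Nis}(-,F_{\rm Nis})$ are homotopy invariant.
* **(F3)** [M, Lemma 6.4.4] For a strictly homotopy invariant sheaf, restriction to a dense open subscheme is injective.

Call $K\in\mathcal D$ *local* if its cohomology presheaves are homotopy invariant and it satisfies Mayer–Vietoris for elementary Nisnevich squares. As usual, (F1) identifies $\mathbf{DM}_{\rm eff}$ with the full subcategory of local objects. The localisation functor is
$$LK=R\Gamma_{\rm Nis}(-,C_*K),\qquad C_*K=\mathrm{Tot}^{\oplus}K(\Delta^\bullet\times-).$$
Indeed, $C_*K$ has homotopy invariant cohomology presheaves. The same then holds for $LK$, by (F2) and the hypercohomology spectral sequence, which converges because Nisnevich cohomological dimension is finite. Local objects are closed under direct sums, so $L\colon\mathcal D\to\mathcal D$ preserves direct sums.

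### Passing from presheaves to sheaves

The next lemma is a form of Voevodsky's injectivity argument on the affine line. The operation $\partial_f$ gives it a short proof.

**Lemma 5.** *Let $F$ be a homotopy invariant presheaf with transfers. If $F_{\rm Nis}=0$, then $F(-\times\mathbb G_m)_{\rm Nis}=0$.*

*Proof.* By (F2) and (F3) applied to $F(-\times\mathbb G_m)$, it suffices to show that the generic stalks of this presheaf vanish. So let $X$ be integral and $a\in F(X\times\mathbb G_m)$. We must show that $a=0$ after shrinking $X$.

Since $F_{\rm Nis}=0$, the element $a$ vanishes on a dense open $V\subset X\times\mathbb G_m$. After shrinking $X$ and $V$, we may assume that $X=\operatorname{Spec}A$ and $V=\{d\ne0\}$, with $d\in A[t]$ monic.

Let $P$ be the graph of the morphism
$$(X\times\mathbb G_m)\times\mathbb G_m\to X\times\mathbb G_m,\qquad(x,s,t)\mapsto(x,t).$$
For admissible $f\in A[s^{\pm1}][t]$, the space $\partial_fP$ is an endomorphism of $X\times\mathbb G_m$ with underlying module $A[s^{\pm1},t^{\pm1}]/(f)$. Put
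$$g=1+t(t-s)d(t),\qquad f_0=(t-s)g,\qquad f_1=t^3d(t)-s .$$
The polynomials $f_0$ and $f_1$ are monic in $t$ of the same degree, and both have constant term $-s$. Hence $(1-\lambda)f_0+\lambda f_1$ is admissible, and it gives a homotopy from $\partial_{f_0}P$ to $\partial_{f_1}P$.

The factors $t-s$ and $g$ are comaximal, so $\partial_{f_0}P$ splits as an orthogonal sum $\varepsilon\perp Q$. The summand $\varepsilon$ is the graph of the identity with a form $\langle c\rangle$ for some unit $c$, so $\varepsilon^2=\mathrm{id}$. The summand $Q$ has underlying module $A[s^{\pm1},t^{\pm1}]/(g)$.

Now $d(t)$ is invertible modulo $g$ and modulo $f_1$. So $Q$ and $\partial_{f_1}P$ factor through $V$, and both kill $a$. By homotopy invariance $\varepsilon^*a=0$, and hence $a=0$. ∎

**Proof of Theorem B.** The functor $\Sigma=-\otimes^{\mathbf L}\mathbb Z_{tr}(G)$ on $\mathcal D$ has the right adjoint $\Omega K=K(-\otimes G)$. The functor $\Omega$ is exact on presheaves, and it preserves direct sums and local objects. For $K\in\mathcal D$ consider the natural map
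$$\eta_K\colon K\to\Omega\Sigma K\to\Omega L\Sigma K .$$
On local objects the twist $K(1)=L\Sigma K$ is left adjoint to $\Omega$, with unit $\eta$. So statement 1 follows once we show that $L\eta_K$ is invertible for every $K\in\mathcal D$.

All the functors involved are triangulated and preserve direct sums. We may therefore assume that $K$ is one of the generators $\mathbb Z_{tr}(Y)$. Then $\Sigma K=\mathbb Z_{tr}(Y\otimes G)$, and $\eta_K$ factors as
$$K\longrightarrow C_*K\xrightarrow{\ \sigma\ }\Omega C_*\Sigma K\longrightarrow\Omega L\Sigma K .$$
The first map is inverted by $L$. The second is a quasi-isomorphism by Theorem A.

The cone of the third map is $\Omega N$, where $N$ is the cone of $C_*\Sigma K\to L\Sigma K$. The cohomology presheaves $H^j(N)$ are homotopy invariant and have zero sheafification. Each $H^j(\Omega N)$ is a direct summand of $H^j(N)(-\times\mathbb G_m)$, so it has zero sheafification by Lemma 5. Thus $L\Omega N=0$, which proves statement 1.

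By the definition of $\mathbf{DM}$,
$$\mathrm{Hom}_{\mathbf{DM}}(\Sigma^\infty K,\Sigma^\infty K')=\varinjlim_n\mathrm{Hom}(K(n),K'(n)).$$
All the transition maps are bijective by statement 1, which gives statement 2. Statement 3 follows from statement 2 and (F1). ∎
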